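\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title{\textbf{Derivatives of mutual information in Gaussian channels: A proof by the product rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen expressed every higher derivative of the mutual information of a vector Gaussian channel, taken in the signal-to-noise ratios, as a sum of products of posterior moments indexed by partitions of a multiset. The derivation combines the non-rigorous replica method with the merging and splitting of channels. In this paper, we give a short rigorous proof that needs neither. Each derivative acts as a backward heat operator, and the partitions are the terms of the product rule for this operator. At positive signal-to-noise ratios, the proof covers every input with finite mutual information. At zero, it covers every input that satisfies an explicit moment condition.
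\end{abstract}

\section{Introduction}
Let a signal $\vec X=(X_1,\dots,X_n)$ be observed through the Gaussian channel
\begin{align}\label{channel}
\vec Y=\sqrt{\vec\lambda}\odot\vec X+\vec Z,
\end{align}
where the noise $\vec Z$ is standard normal in $\R^n$ and independent of the signal, and $\vec\lambda\in\R_+^n$ lists the signal-to-noise ratios (SNRs). We study $I_{\vec X}(\vec\lambda)=I(\vec X;\vec Y)$ as a function of $\vec\lambda$. Its gradient is given by the I-MMSE formula \cite{gsv,pv}
\begin{align}\label{immse}
\partial_{\lambda_i}I_{\vec X}(\vec\lambda)=\frac12\,\E[\Var(X_i|\vec Y)].
\end{align}

For $n=1$, Guo, Wu, Shamai and Verd\'u \cite{gwsv} proved smoothness at positive SNR and computed the derivatives up to order four. Ledoux \cite{ledoux} described all orders by a recursion along the heat flow, and Mansanarez, Poly and Swan \cite{mps} found the leading terms of the resulting polynomials. For vector channels, the Hessian is in \cite{pp}.

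The closed formula for all orders and dimensions is due to Nguyen \cite{nguyen}, whose derivation has three stages. A replica computation gives $\partial_{\lambda_1}\cdots\partial_{\lambda_n}I_{\vec X}(\vec 0)$. Repeated derivatives are then reached by duplicating inputs and merging channels. Finally, the incremental channel approach of \cite{gsv,gwsv} carries the result from $\vec 0$ to a general $\vec\lambda$. As stated in \cite{nguyen}, the first stage is not rigorous and regularity is assumed throughout. We know of no other derivation of the general formula.

In this work, we replace the three stages by one computation, which is the same at every $\vec\lambda$ and for every list of indices. Up to a linear term, $I_{\vec X}$ is a Gaussian average of $-u\log u$, where $u$ solves the backward heat equation. Differentiating the average amounts to applying the heat operator to $-u\log u$. By Taylor's formula it is enough to know how this operator acts on powers of a solution, and the product rule tells us that. This proves the formula for bounded inputs. A truncation then removes the regularity assumptions.

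Several ingredients are borrowed. Differentiating entropy through the heat equation goes back to de Bruijn's identity \cite{stam}, and iterating this is the method of \cite{ledoux}, the closest rigorous work. The function $u$ is the classical likelihood ratio; its backward heat equation is used for the scalar channel in \cite{zhang}. The count of pairs in Lemma \ref{chain} is the one that occurs in Nguyen's replica computation, and the argument for Proposition \ref{shift} is also from \cite{nguyen}. Bounding posterior moments through the noise is an idea of \cite{gwsv}. Our contribution is the chain rule of Lemma \ref{chain}, which solves the heat flow recursion in closed form, and the proof built on it. No result of these papers is assumed in that proof.

Section \ref{res} states the formula with explicit hypotheses. Section \ref{tools} collects three elementary tools, and Section \ref{pf} contains the proofs.

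\medskip
\textbf{Notation.} We write $\R_+=[0,\infty)$ and $[k]=\{1,\dots,k\}$, and $[k]_2$ stands for the multiset $\{1,1,\dots,k,k\}$. The product $\odot$ and the square root act on vectors coordinate by coordinate. Logarithms are natural, and derivatives at $\lambda_i=0$ are one-sided. A conditional expectation given $\vec Y$ is an integral against the conditional law.

\section{Statement of results}\label{res}
We keep the terminology of \cite{nguyen}. A \emph{diverse partition} $\pi$ of $[k]_2$ is an unordered list of non-empty subsets of $[k]$, called \emph{blocks}, such that every $j\in[k]$ lies in exactly two blocks. A subset may be listed twice, but not more often. Let $|\pi|\geq2$ be the length of the list and $s(\pi)$ the number of subsets listed twice. Thus
\begin{align}\label{order}
\text{the list $\pi$ has $|\pi|!/2^{s(\pi)}$ distinct orderings.}
\end{align}
Products over $B\in\pi$ are taken with multiplicity.

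\begin{defn}[\cite{nguyen}]
For random variables $V_1,\dots,V_k\in L^k$, put
\begin{align}\label{tau}
\tau(V_1,\dots,V_k)=\sum_\pi\frac{(-1)^{|\pi|-1}(|\pi|-2)!}{2^{s(\pi)}}\prod_{B\in\pi}\E\Big[\prod_{j\in B}V_j\Big],
\end{align}
where $\pi$ ranges over the diverse partitions of $[k]_2$. Dropping the partitions that have a one-element block defines $\bar\tau$. Using $\E[\,\cdot\,|\vec Y]$ in place of $\E$ defines $\tau(\,\cdot\,|\vec Y)$ and $\bar\tau(\,\cdot\,|\vec Y)$.
\end{defn}

\begin{example}
For one, two and three arguments, the definition gives
\begin{align*}
\tau(V_1)&=-\tfrac12\E[V_1]^2,\qquad\qquad \bar\tau(V_1,V_2)=-\tfrac12\E[V_1V_2]^2,\\
\bar\tau(V_1,V_2,V_3)&=\E[V_1V_2]\,\E[V_2V_3]\,\E[V_3V_1]-\tfrac12\E[V_1V_2V_3]^2.
\end{align*}
\end{example}

From two arguments on, $\tau$ is invariant under shifts.

\begin{prop}\label{shift}
For $k\geq2$, $V_1,\dots,V_k\in L^k$ and $\vec c\in\R^k$,
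\[
\tau(V_1+c_1,\dots,V_k+c_k)=\tau(V_1,\dots,V_k)=\bar\tau(V_1-\E[V_1],\dots,V_k-\E[V_k]).
\]
\end{prop}

Here is Nguyen's formula, with its hypotheses made explicit.

\begin{theorem}\label{main}
In the channel \eqref{channel}, let $k\geq2$ and $i_1,\dots,i_k\in[n]$, repetitions being allowed. Let $\vec\lambda\in\R_+^n$ satisfy $I_{\vec X}(\vec\lambda)<\infty$, and suppose that $X_i\in L^{2k}$ for each $i\in\{i_1,\dots,i_k\}$ with $\lambda_i=0$. Then the derivative and the expectations below exist, and
\begin{align}
\partial_{\lambda_{i_1}}\cdots\partial_{\lambda_{i_k}}I_{\vec X}(\vec\lambda)
&=\E[\tau(X_{i_1},\dots,X_{i_k}|\vec Y)]\label{f1}\\
&=\E[\bar\tau(\bar X_{i_1},\dots,\bar X_{i_k}|\vec Y)],\label{f2}
\end{align}
where $\bar X_i=X_i-\E[X_i|\vec Y]$.
\end{theorem}

\begin{remark}
Listing each index $i$ exactly $k_i$ times gives the formula for $\partial_{\lambda_1}^{k_1}\cdots\partial_{\lambda_n}^{k_n}I_{\vec X}$ in \cite[Theorem 1]{nguyen}. At positive SNRs, we ask only that the quantity being differentiated be finite.
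\end{remark}

\begin{remark}\label{sharp}
At zero SNR, it is not enough that the right-hand sides be defined. For $k=2$, the space $L^4$ cannot be replaced by $L^p$ with any $p<4$. An example is given at the end of Section \ref{pf}.
\end{remark}

\section{Tools}\label{tools}
The first two tools give the formula for bounded inputs, and the third serves only for the truncation. For smooth functions of $(\vec\lambda,\vec w)\in\R^n\times\R^n$, define the backward heat operators
\[
D_i=\partial_{\lambda_i}+\frac12\,\partial_{w_i}^2,\qquad i\in[n].
\]

\subsection{Differentiating a Gaussian average}
Call a smooth function $F(\vec\lambda,\vec w)$ \emph{tame} if, for $\vec\lambda$ in any bounded set, $F$ and each of its derivatives have a bound of the form $Ce^{C|\vec w|}$. For such $F$ and $\vec\lambda\in\R_+^n$, let
\[
\avg{F}(\vec\lambda)=\E\,F(\vec\lambda,\sqrt{\vec\lambda}\odot\vec Z).
\]

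\begin{lemma}\label{heat}
If $F$ is tame, then $\avg F$ is smooth on $\R_+^n$ and $\partial_{\lambda_i}\avg F=\avg{D_iF}$.
\end{lemma}

\begin{proof}
Where $\lambda_i>0$, differentiation under the expectation and Gaussian integration by parts give
\[
\partial_{\lambda_i}\avg F=\avg{\partial_{\lambda_i}F}+\frac{1}{2\sqrt{\lambda_i}}\,\E\big[Z_i\,(\partial_{w_i}F)(\vec\lambda,\sqrt{\vec\lambda}\odot\vec Z)\big]=\avg{D_iF}.
\]
Both $\avg F$ and $\avg{D_iF}$ are continuous on $\R_+^n$, so the mean value theorem extends this to $\lambda_i=0$. Since $D_iF$ is tame, the argument can be repeated.
\end{proof}

\subsection{A chain rule for the heat operator}
Given $i_1,\dots,i_k\in[n]$ with $k\geq1$, write $\partial_B=\prod_{j\in B}\partial_{w_{i_j}}$ for $B\subseteq[k]$. The next lemma is an analogue of Fa\`a di Bruno's formula.

\begin{lemma}\label{chain}
Let $u>0$ be smooth with $D_iu=0$ for all $i$, and let $\phi$ be smooth on $(0,\infty)$. Then
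\begin{align}\label{fdb}
D_{i_1}\cdots D_{i_k}\,\phi(u)=\sum_\pi\frac{\phi^{(|\pi|)}(u)}{2^{s(\pi)}}\prod_{B\in\pi}\partial_Bu,
\end{align}
where $\pi$ ranges over the diverse partitions of $[k]_2$.
\end{lemma}

\begin{proof}
Fix a point $P$ and put $t_0=u(P)$. At $P$, both sides are linear functions of $\phi(t_0),\dots,\phi^{(2k)}(t_0)$. We may therefore take $\phi(t)=(t-t_0)^m/m!$, so that $\phi(u)=v^m/m!$ with $v=u-t_0$.

If $D_i$ annihilates $f_1,\dots,f_m$, the product rule leaves only the cross terms:
\[
D_i(f_1\cdots f_m)=\sum_{a<b}(\partial_{w_i}f_a)(\partial_{w_i}f_b)\prod_{c\neq a,b}f_c.
\]
In words, $D_i$ picks two of the factors and differentiates each once. Every $D_i$ annihilates $v$ and all its derivatives, so we can apply this rule $k$ times:
\[
D_{i_1}\cdots D_{i_k}\,v^m=\sum_{(B_1,\dots,B_m)}\partial_{B_1}v\cdots\partial_{B_m}v.
\]
The sum is over the $m$-tuples of subsets of $[k]$ such that each $j$ lies in exactly two of them, namely those of the two factors picked by $D_{i_j}$.

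Since $v(P)=0$, a tuple with an empty entry contributes nothing at $P$. The other tuples are the orderings of the diverse partitions with $m$ blocks, and for them $\partial_{B_a}v=\partial_{B_a}u$. Dividing by $m!$ and using \eqref{order}, we find that the left side of \eqref{fdb} at $P$ is $\sum_{|\pi|=m}2^{-s(\pi)}\prod_{B\in\pi}\partial_Bu$. So is the right side, because $\phi^{(l)}(t_0)$ is $1$ for $l=m$ and $0$ otherwise.
\end{proof}

\begin{remark}
For $\phi(t)=t^r$, the coefficient $r(r-1)\cdots(r-|\pi|+1)$ of the replica computation in \cite{nguyen} appears in \eqref{fdb} for every real $r$. This explains why treating $r$ as an integer gives the right answer there.
\end{remark}

\subsection{Conditioning on a likely event}
Let $\E_A$ denote expectation under $\Pp(\,\cdot\,|A)$.

\begin{lemma}\label{likely}
Fix $V\in L^p$ with $1\leq p<\infty$. As $\Pp(A)\to1$,
\[
\Delta V:=\one_A\E_A[V|\vec Y]-\E[V|\vec Y]\longrightarrow0\quad\text{in }L^p,
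\]
uniformly over all random vectors $\vec Y$.
\end{lemma}

\begin{proof}
The linear map $\Delta$ has norm at most $2$ on $L^p$, since $\one_A\E_A[V|\vec Y]=\one_A\E[V|\vec Y,\one_A]$. By density, we may thus assume $|V|\leq M$. Off $A$ we have $|\Delta V|\leq M$. On $A$,
\[
|\Delta V|=\big|\Pp(A^c|\vec Y)\,\E_A[V|\vec Y]-\E[V\one_{A^c}|\vec Y]\big|\leq2M\,\Pp(A^c|\vec Y).
\]
Hence $\|\Delta V\|_p\leq3M\,\Pp(A^c)^{1/p}$, a bound that does not involve $\vec Y$.
\end{proof}

\section{Proofs}\label{pf}

\begin{lemma}\label{bounded}
If $\vec X$ is bounded, then $I_{\vec X}$ is smooth on $\R_+^n$, and \eqref{immse} and \eqref{f1} hold on all of $\R_+^n$.
\end{lemma}

\begin{proof}
Let $\phi(t)=-t\log t$ and
\[
u(\vec\lambda,\vec w)=\E\exp\sum_{i=1}^n\Big(w_iX_i-\frac12\lambda_iX_i^2\Big).
\]
Then $D_iu=0$ for all $i$. For bounded $\vec\lambda$, we have $|\log u|\leq C(1+|\vec w|)$, and each derivative of $u$ is at most a constant times $u$ in absolute value. So $\phi(u)$ is tame.

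Relative to the standard Gaussian measure, the density of $\vec Y$ given $\vec X$ is
\[
\vec y\mapsto\exp\sum_{i=1}^n\Big(\sqrt{\lambda_i}\,y_iX_i-\frac12\lambda_iX_i^2\Big).
\]
The density of $\vec Y$ is therefore $u(\vec\lambda,\sqrt{\vec\lambda}\odot\vec y)$. The mutual information is the difference of the expected logarithms of these two densities at $\vec y=\vec Y$:
\begin{align}\label{rep}
I_{\vec X}(\vec\lambda)=\frac12\sum_{i=1}^n\lambda_i\E[X_i^2]+\avg{\phi(u)}.
\end{align}
At the point $\vec w=\sqrt{\vec\lambda}\odot\vec y$, Bayes' rule gives $\partial_Bu=u\,\E[\prod_{j\in B}X_{i_j}|\vec Y=\vec y]$. Also, $\phi^{(m)}(t)=(-1)^{m-1}(m-2)!\,t^{1-m}$ for $m\geq2$. At this point, Lemma \ref{chain} thus reads
\[
D_{i_1}\cdots D_{i_k}\,\phi(u)=u\cdot\tau(X_{i_1},\dots,X_{i_k}|\vec Y=\vec y).
\]
Integrate over $\vec y$ against the standard Gaussian measure. As $u$ is the density of $\vec Y$, Lemma \ref{heat} yields
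\[
\partial_{\lambda_{i_1}}\cdots\partial_{\lambda_{i_k}}\avg{\phi(u)}=\E[\tau(X_{i_1},\dots,X_{i_k}|\vec Y)].
\]
For $k\geq2$, the linear term in \eqref{rep} drops out and we get \eqref{f1}. For $k=1$, we get $\partial_{\lambda_i}I_{\vec X}=\frac12\E[X_i^2]-\frac12\E[\E[X_i|\vec Y]^2]$, which is \eqref{immse}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{shift}.}
If $\vec V=(V_1,\dots,V_k)$ is bounded, Lemma \ref{bounded} at zero SNR gives $\tau(\vec V)=\partial_{\lambda_1}\cdots\partial_{\lambda_k}I_{\vec V}(\vec 0)$. The first equality follows because $I_{\vec V+\vec c}=I_{\vec V}$. In general, apply this to $\vec V\one_{\{|\vec V|\leq R\}}$ and let $R\to\infty$ by dominated convergence. For the second equality, take $\vec c=-\E[\vec V]$; every one-element block then contributes a zero factor. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Denote the given SNR vector by $\vec\lambda^0$, and let $J=\{i_1,\dots,i_k\}$. We let $\vec\lambda$ vary in the box $Q$ on which $\lambda_i\in[\lambda_i^0/2,\lambda_i^0+1]$ for $i\in J$ and $\lambda_i=\lambda_i^0$ for $i\notin J$. For $i\in J$, put
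\[
W_i=\begin{cases}X_i-Y_i/\sqrt{\lambda_i}=-Z_i/\sqrt{\lambda_i}&\text{if }\lambda_i^0>0,\\ X_i&\text{if }\lambda_i^0=0.\end{cases}
\]
Each $W_i$ is a fixed element of $L^{2k}$ times a scalar that is bounded on $Q$. Given $\vec Y$, it differs from $X_i$ by a constant. Applying Proposition \ref{shift} to the conditional law, we have almost surely
\begin{align}\label{three}
\tau(W_{i_1},\dots,W_{i_k}|\vec Y)=\tau(X_{i_1},\dots,X_{i_k}|\vec Y)=\bar\tau(\bar X_{i_1},\dots,\bar X_{i_k}|\vec Y).
\end{align}

Let $A=\{|\vec X|\leq R\}$ with $R$ large. Under $\Pp(\,\cdot\,|A)$, equation \eqref{channel} is a Gaussian channel with bounded input. Call its mutual information $I_R(\vec\lambda)$. We let $R\to\infty$, first in $I_R$ and then in its derivatives.

Since $\one_A$ is a function of $\vec X$, the chain rule for information gives $I_{\vec X}\geq I(\vec X;\vec Y|\one_A)\geq\Pp(A)I_R$. On the other hand, $I_{\vec X}$ is the supremum of the mutual informations between finite quantizations of $\vec X$ and $\vec Y$ \cite[Section 8.5]{ct}. Each of these is the limit of its counterpart under $\Pp(\,\cdot\,|A)$, which is at most $I_R$. Hence $I_R\to I_{\vec X}$ pointwise, with values in $[0,\infty]$.

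Now take a derivative of $I_R$ of order $l$, where $1\leq l\leq k$, in the variables indexed by $J$. Lemma \ref{bounded} expresses it through \eqref{immse} or \eqref{f1} under $\Pp(\,\cdot\,|A)$. By the shift invariance of the variance and of $\tau$, we may write $W_i$ for $X_i$ there. The derivative is then a fixed linear combination of terms
\begin{align}\label{term}
\E_A\Big[\prod_{a=1}^m\E_A[V_a|\vec Y]\Big]=\frac1{\Pp(A)}\,\E\Big[\prod_{a=1}^m\one_A\E_A[V_a|\vec Y]\Big],
\end{align}
where the $V_a$ are monomials in the $W_i$ whose degrees $d_a\geq1$ add up to $2l$. Each $V_a$ is a fixed element of $L^{2l/d_a}$ times a scalar bounded on $Q$. By Lemma \ref{likely}, the $a$-th factor on the right tends to $\E[V_a|\vec Y]$ in $L^{2l/d_a}$, uniformly on $Q$. By H\"older's inequality, $\prod_a\E[V_a|\vec Y]$ is integrable and \eqref{term} tends to its expectation, uniformly on $Q$.

So the derivatives of $I_R$ of orders $1$ to $k$ converge uniformly on $Q$, and the pointwise limit $I_{\vec X}$ is finite at $\vec\lambda^0$. It follows that $I_{\vec X}$ is finite and of class $C^k$ on $Q$, and that its derivatives are the limits just found. In particular,
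\[
\partial_{\lambda_{i_1}}\cdots\partial_{\lambda_{i_k}}I_{\vec X}=\E[\tau(W_{i_1},\dots,W_{i_k}|\vec Y)].
\]
By \eqref{three}, this is both \eqref{f1} and \eqref{f2}. \qed

\bigskip
\noindent\textbf{Proof of Remark \ref{sharp}.}
Let $n=1$ and $\max(p,2)<\alpha<4$. Take $X$ symmetric with $\Pp(|X|>x)=x^{-\alpha}$ for $x\geq1$. Then $X\in L^p$, and $\tau(X,X)$ is finite. For small $\lambda$, put $t=\log(1/\lambda)$, $a=t/\sqrt\lambda$ and $G=\{Y>t\}$. We have
\[
\Pp(G)\leq\Pp(Z>t/2)+\Pp(X>a/2)=O(a^{-\alpha}),
\]
and by symmetry,
\[
\E[X\one_G]=\tfrac12\,\E\big[|X|\,\one_{\{|Z-t|<\sqrt\lambda|X|\}}\big]\geq\tfrac12(2a)^{1-\alpha}\,\Pp(|Z|<t).
\]
The I-MMSE formula holds for all $\lambda\geq0$ when the variance is finite \cite{gsv}. With the Cauchy--Schwarz inequality, it gives, for some $c>0$,
\[
I_X'(0)-I_X'(\lambda)=\tfrac12\,\E[\E[X|Y]^2]\geq\frac{\E[X\one_G]^2}{2\,\Pp(G)}\geq c\,a^{2-\alpha}.
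\]
As $a^{2-\alpha}/\lambda\to\infty$ when $\lambda\to0$, there is no finite second derivative at zero. In particular, finite variance does not make the MMSE right-differentiable at zero, contrary to what is stated in \cite[Proposition 7]{gwsv}. \qed

\section{Conclusion}
We proved Nguyen's formula by applying the product rule to powers of a solution of the backward heat equation. Each part of the formula comes from one step of that computation:

\begin{center}
\begin{tabular}{c|c}
In the form $\tau$ & In the proof\\
\hline
each index lies in two blocks & $D_i$ differentiates two distinct factors\\
blocks are non-empty & $u-u(P)$ vanishes at $P$\\
$2^{-s(\pi)}$ & number of orderings, divided by $|\pi|!$\\
$(-1)^{|\pi|-1}(|\pi|-2)!$ & derivatives of $-t\log t$\\
\hline
\end{tabular}
\end{center}

\end{document}
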